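\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hol}{\mathcal H}

\title[M\"obius invariant eigenspaces on the bidisk]{M\"obius invariant eigenspaces on the bidisk\\[2mm] -- a power series approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heins, Moucha and Roth have characterized the closed M\"obius invariant subspaces of the eigenspaces of the invariant Laplacian on the bidisk by holomorphic continuation to four distinguished domains. We give a short, self--contained proof of their theorem, based on the single substitution $x=z/(1-zw)$. It turns the eigenvalue equation into a two--term recurrence, and it straightens the M\"obius images of a coordinate axis. As a result, one missing Taylor coefficient forces an invariant subspace to consist of polynomials in $x$, up to interchanging $z$ and $w$, and the recurrence determines their degree. The proof needs no ladder operators, no Poisson integrals and no asymptotics of special functions.
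\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $\widehat{\C}$ the Riemann sphere. This note concerns the holomorphic eigenfunctions of the \textit{invariant Laplacian}
$$\Delta_{zw}=4(1-zw)^2\partial_z\partial_w$$
on the bidisk $\D^2$, and their continuation into the domain
$$\Omega:=\big\{(z,w)\in\widehat{\C}^2 \,:\, zw\neq1\big\}\,,$$
where the points $(0,\infty)$ and $(\infty,0)$ are excluded as well.

\medskip

Setting $w=\overline z$ gives the hyperbolic Laplacian of $\D$, whose eigenspaces were studied by Helgason \cite{Helgason} and Rudin \cite{Rudin}; see also \cite{KimKwon}. Rudin determined their closed M\"obius invariant subspaces. Heins, Moucha and Roth \cite{HMR} carried this classification over to the bidisk and found that each invariant subspace can be recognized from the domain to which a dense set of its members extends. Their proof uses ladder operators to find the candidates and Poisson integrals to show that these are invariant. The jump of a hypergeometric function across its branch cut and a uniform asymptotic formula then settle the questions of continuation.

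\medskip

Our purpose is to obtain all of this from two elementary identities, \eqref{eq:rec} and \eqref{eq:line} below. Apart from them we use only basic properties of power series and the fact that solutions of a linear ordinary differential equation continue to any simply connected domain free of singular points.

\section{Overview and main results}

We call $\lambda\in\C$ \textit{exceptional} if $\lambda=4m(m+1)$ for some $m\in\N_0=\{0,1,2,\dots\}$; this $m$ is then unique. Rudin's theorem says that an eigenspace of the hyperbolic Laplacian has three closed invariant subspaces other than $\{0\}$ and itself if the eigenvalue is exceptional, and none otherwise. We shall not use it.

\medskip

To describe the holomorphic version, write $\Hol(D)$ for the holomorphic functions on a domain $D$, with the topology of locally uniform convergence. Fix $\lambda\in\C$ and put
$$X:=\big\{F\in\Hol(\D^2)\,:\,\Delta_{zw}F=\lambda F\big\}\,.$$
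Let $G$ be the group of all maps $(z,w)\mapsto\big(\psi(z),1/\psi(1/w)\big)$, where $\psi$ is a M\"obius transformation of $\D$ onto itself. Besides $\Omega$, three further domains containing $\D^2$ are relevant:
$$\Omega_+:=\Omega\cap(\widehat{\C}\times\C)\,,\qquad \Omega_-:=\Omega\cap(\C\times\widehat{\C})\,,\qquad \Omega_*:=\big\{(z,w)\in\C^2: zw\notin[1,\infty)\big\}\,.$$

\begin{definition}
A subspace $Y\subseteq X$ is \textbf{M\"obius invariant} if it is closed and $F\circ T\in Y$ for all $F\in Y$ and $T\in G$. For a domain $D\supseteq\D^2$, the set of all $F\in X$ that extend holomorphically to $D$ is denoted by $X\cap\Hol(D)$. It is \textbf{dense in $Y$} if its closure in $\Hol(\D^2)$ equals $Y$.
\end{definition}

The following is the main theorem of \cite{HMR}.

\begin{theorem}[Invariant subspaces and continuation, {\cite[Theorem 2.8]{HMR}}]\label{thm:main}
Every M\"obius invariant subspace $Y\neq\{0\}$ of $X$ satisfies exactly one of these conditions:
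\begin{itemize}
\item[$(\mathrm E_0)$] $Y=X\cap\Hol(\Omega)$, and this space is finite dimensional;
\item[$(\mathrm E_+)$] $X\cap\Hol(\Omega_+)$ is dense in $Y$;
\item[$(\mathrm E_-)$] $X\cap\Hol(\Omega_-)$ is dense in $Y$;
\item[$(\mathrm{NE})$] $X\cap\Hol(\Omega_*)$ is dense in $Y$, and then $Y=X$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(i)] The first three cases require $\lambda$ to be exceptional.
\item[(ii)] Case $(\mathrm E_0)$ is equivalent to $\dim Y<\infty$. It implies $\dim Y=2m+1$, where $\lambda=4m(m+1)$.
\item[(iii)] In the cases $(\mathrm E_+)$, $(\mathrm E_-)$ and $(\mathrm{NE})$ the dense subspace is never all of $Y$. In fact, $Y$ contains a function that extends to none of $\Omega_+$, $\Omega_-$, $\Omega_*$.
\end{itemize}
\end{theorem}

Along the way we list the invariant subspaces, as in \cite[Theorem 8.1]{HMR}. In particular, all four cases occur for each exceptional $\lambda$.

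\begin{theorem}[The list of invariant subspaces]\label{thm:list}
If $\lambda$ is not exceptional, then $X$ is its only nonzero M\"obius invariant subspace. If $\lambda=4m(m+1)$ with $m\in\N_0$, then there are exactly four, namely $X$ and
\begin{align*}
X^+&:=\{F\in X \,:\, F(\cdot,0)\text{ is a polynomial of degree}\le m\}\,,\\
X^-&:=\{F\in X \,:\, F(0,\cdot)\text{ is a polynomial of degree}\le m\}\,,\\
X^0&:=X^+\cap X^-\,.
\end{align*}
\end{theorem}

\begin{remark}
The M\"obius group of the bidisk as defined in \cite{HMR} is generated by $G$ and the swap $\sigma(z,w):=(w,z)$. We assume invariance under $G$ only, so Theorem \ref{thm:main} covers that definition too. Since $\sigma$ interchanges $X^+$ and $X^-$, the smaller group is the one for which $(\mathrm E_\pm)$ actually occur. We also admit $Y=X$, as case (NE) demands.
\end{remark}

Section \ref{sec:prelim} introduces the coordinate $x$. In Section \ref{sec:modes} we solve the eigenvalue equation by power series, Section \ref{sec:moebius} deals with the action of $G$, and Section \ref{sec:proofs} contains the proofs of both theorems.

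\medskip

Several ingredients are known, although we prove everything we need. The chart $(x,w)$ is taken from \cite[Section 4]{HMR2}. Decomposition under rotations is the starting point of \cite{Helgason,Rudin,HMR} as well. Lemma \ref{lem:key} is in substance the invariance of the pure Peschl--Minda derivatives together with their expression by ordinary derivatives, due to Heins, Moucha, Roth and Sugawa \cite[Sections 3 and 4]{HMRS}. On the diagonal $w=\overline z$, polynomials in $x$ with coefficients holomorphic in $w$ are the complex conjugates of Shimura's nearly holomorphic functions, that is, of the functions annihilated by a power of the invariant Cauchy--Riemann operator; see \cite{PeetreZhang,Zhang}. Exceptional eigenfunctions of this form go back to Bauer and Peschl \cite{Bauer,BauerPeschl}. What we add is the observation that Lemma \ref{lem:key} and the recurrence \eqref{eq:rec} yield the whole classification. In \cite[Section 9]{HMR} the Peschl--Minda derivatives are taken up only after the classification has been completed.

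\section{Notation and Preliminaries}\label{sec:prelim}

Each element of $G$ has the form $T_a\circ R_\eta$ with $a\in\D$ and $|\eta|=1$, where
$$T_a(z,w):=\left(\frac{z+a}{1+\overline az},\frac{w+\overline a}{1+aw}\right),\qquad R_\eta(z,w):=(\eta z,w/\eta)\,.$$
For $(u,v)=T_a(z,w)$ we have
\begin{equation}\label{eq:factor}
1-uv=\frac{(1-|a|^2)(1-zw)}{(1+\overline az)(1+aw)}\,,
\end{equation}
that is, $(1-uv)^2=\frac{du}{dz}\frac{dv}{dw}(1-zw)^2$. Hence the closed subspace $X$ of $\Hol(\D^2)$ is preserved by $T_a$, and evidently also by $R_\eta$ and $\sigma$. The swap $\sigma$ normalizes $G$, preserves $\Omega$ and $\Omega_*$, and interchanges $\Omega_+$ and $\Omega_-$.

\medskip

The functions
$$x:=\frac{z}{1-zw}\qquad\text{and}\qquad t:=xw=\frac{zw}{1-zw}$$
are holomorphic on all of $\Omega$. Indeed, in homogeneous coordinates $z=z_1/z_0$, $w=w_1/w_0$ they are $z_1w_0/d$ and $z_1w_1/d$ with $d=z_0w_0-z_1w_1$, and $\Omega=\{d\ne0\}$. On $\Omega_*$ the function $t=-1+1/(1-zw)$ omits $(-\infty,-1]$. The map
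$$\Psi:\Omega_+\to\C^2,\qquad \Psi(z,w):=(x,w)\,,$$
is biholomorphic, with inverse given by $z=x/(1+xw)$.

\medskip

For $F\in\Hol(\D^2)$ let $\widetilde F:=F\circ\Psi^{-1}$. This function is holomorphic on the domain $\Psi(\D^2)$, and we write its Taylor series at the origin as
$$\widetilde F(x,w)=\sum_{j,k\ge0}a_{j,k}\,x^jw^k .$$
Define $c_n(F)$ for $n\in\Z$ by
$$F(z,0)=\sum_{n\ge0}c_n(F)z^n,\qquad F(0,w)=\sum_{n\ge0}c_{-n}(F)w^n .$$
As $\Psi$ is the identity on both axes, $c_n(F)=a_{n,0}$ and $c_{-n}(F)=a_{0,n}$ for $n\ge0$. Also, $c_n(F\circ R_\eta)=\eta^nc_n(F)$ and $c_n(F\circ\sigma)=c_{-n}(F)$ for all $n\in\Z$.

\section{Homogeneous eigenfunctions and spectral decomposition}\label{sec:modes}

Since $\partial x/\partial z=(1-zw)^{-2}$ and $\partial x/\partial w=x^2$, the chart $\Psi$ transforms $(1-zw)^2\partial_z$ into $\partial_x$ and $\partial_w$ into $\partial_w+x^2\partial_x$. With $\nu:=\lambda/4$, the eigenvalue equation becomes
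$$\partial_x\big(\partial_w+x^2\partial_x\big)\widetilde F=\nu\widetilde F\,.$$
Comparing coefficients, we find that $F\in\Hol(\D^2)$ belongs to $X$ if and only if
\begin{equation}\label{eq:rec}
(j+1)(k+1)\,a_{j+1,k+1}=\big(\nu-j(j+1)\big)\,a_{j,k}\qquad(j,k\ge0)\,.
\end{equation}
Thus each diagonal $j-k=n$ of the Taylor series is determined by its first entry $c_n(F)$. Explicitly, with $p:=\max\{n,0\}$ and $q:=\max\{-n,0\}$, this diagonal is $c_n(F)\,x^pw^qg_n(xw)$, where
\begin{equation}\label{eq:g}
g_n(t):=\sum_{l\ge0}b_lt^l,\qquad b_0=1,\qquad b_{l+1}=\frac{\nu-(p+l)(p+l+1)}{(l+1)(l+|n|+1)}\,b_l\,.
\end{equation}

\begin{lemma}[Homogeneous eigenfunctions]\label{lem:modes}
Let $n\in\Z$.
\begin{itemize}
\item[(a)] If $\lambda=4m(m+1)$ with $m\in\N_0$ and $n\le m$, then $g_n$ is a polynomial of degree $m-p$. In all other cases its radius of convergence is $1$.
\item[(b)] The function $e_n:=x^pw^qg_n(xw)$ continues holomorphically from the origin to $\Omega_*$. It is the only element of $X$ with $c_n(e_n)=1$ and $c_k(e_n)=0$ for $k\neq n$. In particular, $e_n\circ\sigma=e_{-n}$.
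\end{itemize}
\end{lemma}

\begin{proof}
(a) The series \eqref{eq:g} terminates exactly when $\nu=m(m+1)$ for an integer $m\ge p$, and its last term then has $l=m-p$. Otherwise $b_{l+1}/b_l\to-1$.

(b) The recurrence \eqref{eq:g} says that
$$t(1+t)\,g_n''+\big(|n|+1+2(p+1)t\big)\,g_n'=\big(\nu-p(p+1)\big)\,g_n\,.$$
The only finite singular points of this equation are $0$ and $-1$. So $g_n$ continues to $\C\setminus(-\infty,0]$ and, being holomorphic on $\D$, to $\C\setminus(-\infty,-1]$. This gives $e_n\in\Hol(\Omega_*)$. The other assertions follow from \eqref{eq:rec}.
\end{proof}

Up to normalization and the sign of $n$, the $e_n$ are the Poisson Fourier modes of \cite{HMR}. For $S\subseteq\Z$ put
$$X_S:=\{F\in X\,:\,c_n(F)=0\text{ for all }n\notin S\}\,.$$

\begin{lemma}[Spectral decomposition]\label{lem:decomp}
The space $X_S$ is the closed linear span of $\{e_n:n\in S\}$. Every M\"obius invariant subspace $Y$ of $X$ equals $X_S$ with $S=\{n\in\Z: c_n\not\equiv0\text{ on }Y\}$.
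\end{lemma}

\begin{proof}
For $F\in X$ the average
$$F_n:=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}\,F\circ R_{e^{i\theta}}\,d\theta$$
collects the terms $z^jw^k$ with $j-k=n$ in the Taylor series of $F$. Hence $F=\sum_{n\in\Z}F_n$ locally uniformly on $\D^2$. As a limit of Riemann sums, $F_n$ lies in every M\"obius invariant subspace containing $F$, in particular in $X$. Lemma \ref{lem:modes}(b) now gives $F_n=c_n(F)e_n$. This proves the first claim, and shows that $e_n\in Y$ whenever $c_n\not\equiv0$ on $Y$. So $X_S\subseteq Y$, while $Y\subseteq X_S$ by the choice of $S$.
\end{proof}

For $\lambda=4m(m+1)$ the spaces $X^+$, $X^-$ and $X^0$ are the spaces $X_S$ with $S=\{n\le m\}$, $\{n\ge-m\}$ and $\{|n|\le m\}$. They are therefore distinct proper subspaces of $X$. The first two are infinite dimensional, as is $X$, and $\dim X^0=2m+1$.

\section{Taylor coefficients and the M\"obius group}\label{sec:moebius}

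Putting $w=0$ in \eqref{eq:factor} shows that $\Psi\circ T_a$ is affine on the $z$--axis:
\begin{equation}\label{eq:line}
(F\circ T_a)(z,0)=\widetilde F\left(\frac{z+a}{1-|a|^2},\,\overline a\right),\qquad F\in\Hol(\D^2),\ z,a\in\D\,.
\end{equation}

\begin{lemma}\label{lem:key}
Let $F\in\Hol(\D^2)$ and $n\in\N_0$. Then
$$c_n(F\circ T)=0\ \text{ for all }T\in G\qquad\Longleftrightarrow\qquad a_{j,k}=0\ \text{ for all }j\ge n,\ k\ge0\,.$$
\end{lemma}

\begin{proof}
The right--hand condition means that $H:=(\partial_x^n\widetilde F)\circ\Psi\in\Hol(\D^2)$ is zero. Differentiating \eqref{eq:line} $n$ times at $z=0$ gives
$$n!\,c_n(F\circ T_a\circ R_\eta)=\eta^n(1-|a|^2)^{-n}\,H(a,\overline a)\,.$$
So the left--hand condition means that $H(a,\overline a)=0$ for all $a\in\D$. This forces $H=0$, because applying $\partial_a^j\partial_{\overline a}^k$ at $a=0$ produces all derivatives of $H$ at the origin.
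\end{proof}

\section{Proof of Theorems \ref{thm:list} and \ref{thm:main}: invariant eigenspaces}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:list}]
\textit{Step 1: there are no other invariant subspaces.} Let $Y=X_S\neq\{0\}$ be M\"obius invariant. Suppose that $\N_0\not\subseteq S$, and let $m+1$ be the least element of $\N_0\setminus S$. Then $c_{m+1}$ vanishes on $Y$, so Lemma \ref{lem:key} gives
$$a_{j,k}=0\qquad\text{for all }j>m,\ k\ge0\text{ and all }F\in Y\,.$$
It follows that $m\ge0$, since $Y\ne\{0\}$, and that $S\cap\N_0=\{0,\dots,m\}$. The function $e_m\in Y$ has $a_{m,0}=1$ and $a_{m+1,1}=0$, so \eqref{eq:rec} yields $\nu=m(m+1)$.

The same argument applies to the invariant subspace $\{F\circ\sigma:F\in Y\}=X_{-S}$. Hence $S=\Z$ if $\lambda$ is not exceptional. If $\lambda=4m(m+1)$, each of $S\cap\N_0$ and $(-S)\cap\N_0$ is either $\N_0$ or $\{0,\dots,m\}$. Thus $Y$ is one of $X$, $X^+$, $X^-$, $X^0$.

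\smallskip
\textit{Step 2: the listed spaces are invariant.} Let $\lambda=4m(m+1)$. By Lemma \ref{lem:modes}(a), the diagonals with $n\le m$ contain no power of $x$ beyond $x^m$. So $F\in X$ lies in $X^+$ if and only if $a_{j,k}=0$ for all $j>m$. By Lemma \ref{lem:key},
$$X^+=\{F\in X\,:\,c_{m+1}(F\circ T)=0\text{ for all }T\in G\}\,,$$
and this space is invariant because $G$ is a group. The same then holds for its image $X^-$ under $\sigma$, and for $X^0=X^+\cap X^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: the four closures.} All $e_n$ extend to $\Omega_*$, so $X\cap\Hol(\Omega_*)$ is dense in $X$ by Lemma \ref{lem:decomp}.

Let $F\in X\cap\Hol(\Omega_+)$. Then $\widetilde F$ is entire, so each diagonal $c_n(F)x^pw^qg_n(xw)$ of its Taylor series converges on $\C^2$. By Lemma \ref{lem:modes}(a), $c_n(F)\neq0$ is possible only if $\lambda=4m(m+1)$ and $n\le m$. In view of the swap, for non--exceptional $\lambda$ we obtain
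$$X\cap\Hol(\Omega_+)=X\cap\Hol(\Omega_-)=X\cap\Hol(\Omega)=\{0\}\,.$$
For $\lambda=4m(m+1)$ we obtain $X\cap\Hol(\Omega_\pm)\subseteq X^\pm$, and hence $X\cap\Hol(\Omega)\subseteq X^0$.

Conversely, let $\lambda=4m(m+1)$. If $n\le m$, then $e_n$ is a polynomial in $x$ and $w$, so it is holomorphic on $\Omega_+$. If $0\le n\le m$, then $e_n=x^ng_n(t)$ is a polynomial in $x$ and $t$, so it is holomorphic on $\Omega$. Since $e_{-n}=e_n\circ\sigma$, Lemma \ref{lem:decomp} gives
$$\overline{X\cap\Hol(\Omega_\pm)}=X^\pm,\qquad X\cap\Hol(\Omega)=X^0 .$$

For exceptional $\lambda$ the conditions $(\mathrm E_0)$, $(\mathrm E_+)$, $(\mathrm E_-)$, (NE) therefore say that $Y=X^0$, $X^+$, $X^-$, $X$, respectively. For all other $\lambda$ the first three are impossible and (NE) says that $Y=X$. By Theorem \ref{thm:list} exactly one condition holds. This also proves (i), and (ii) follows from the dimensions noted after Lemma \ref{lem:decomp}.

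\smallskip
\textit{Step 2: proof of} (iii). After applying $\sigma$ if necessary, we may assume that $Y=X$ or $Y=X^-$. Take $n>0$ so large that $g_n$ has radius of convergence $1$. Then $e_n\in Y$, and so $F:=e_n\circ T_{1/2}\in Y$. By \eqref{eq:line},
$$F(z,0)=(2s)^ng_n(s)\,,\qquad s=\frac{2z+1}{3}\,.$$
The Taylor series of $F(\cdot,0)$ at $z=-1/2$ thus has finite radius of convergence, and $F(\cdot,0)$ has no entire extension. Each of $\Omega_+$, $\Omega_-$, $\Omega_*$ contains $\C\times\{0\}$, so $F$ extends to none of them.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] The proofs in \cite{Rudin} and \cite{HMR} first pass to infinitesimal generators of $G$, and then need a separate argument to return to the group; see the comparison in \cite[Section 8]{HMR}. Lemma \ref{lem:key} is an equivalence about the group itself, and its two directions take the place of these two arguments. The identity \eqref{eq:line} behind it also supplies the function required in (iii), so no estimate of $e_n$ for large $n$ is needed.
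\item[(b)] The results of \cite{HMR} on extending smooth eigenfunctions from the disk and the sphere play no part in Theorem \ref{thm:main}. They are neither used nor reproved here.
\end{itemize}
\end{remark}

\end{document}
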